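\documentclass[reqno]{amsart}
\usepackage{amssymb}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\st}[1]{\langle #1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}
\title{A Manin--Drinfeld theorem for moduli of Galois covers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $G$ be a finite group, and let $\Mbar^G_{g,n}$ be the moduli space of admissible $G$-covers of stable $n$-pointed curves of genus $g$. Our main result concerns its tautological zero-cycles.

\begin{thm}\label{main}
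There is an integer $g_0=g_0(G)$ such that
$$R_0(\cH)\cong\Q$$
for all $g\ge g_0$, all $n\ge0$, and every connected component $\cH$ of $\Mbar^G_{g,n}$.
\end{thm}

Concretely, all maximally degenerate covers in $\cH$ are rationally equivalent.

For the trivial group the conclusion holds in every genus, by the theorem of Graber and Vakil \cite{GV}. For $G=(\Z/N)^2$ and $(g,n)=(1,1)$ it is the theorem of Manin and Drinfeld on cusps of modular curves \cite{Ma,Dr}. For general $G$ it is false in genus one; see Remark \ref{sharp}. The method also gives new cases of the Bloch--Beilinson conjecture for zero-cycles on $\Mbar_{g,n}$ itself, which we state in Section \ref{which}.

\subsection{Background on admissible covers}\label{background}
We work over $\C$, and Chow groups have rational coefficients. Each moduli stack below has a projective coarse space with the same Chow groups. We write $[x]$ for the degree one class of a point $x$.

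A \emph{$G$-curve} is a projective nodal curve $C$, possibly disconnected, with an action of $G$ and smooth marked points $p_1,\dots,p_n$ in distinct orbits. The action must be free away from the nodes and the marked orbits. The stabilizer of a node must preserve both branches and act on their tangent lines by inverse characters. A node is \emph{free} if its stabilizer is trivial. The \emph{monodromy} at $p_i$ is the generator of the stabilizer that acts on the tangent line by $e^{2\pi\sqrt{-1}/e}$, where $e$ is the order of the stabilizer.

The \emph{base} of $C$ is the pointed curve $C/G$, and the \emph{genus} of a $G$-curve always means the arithmetic genus of its base. An \emph{admissible $G$-cover} is a $G$-curve with connected stable base. These form a smooth proper Deligne--Mumford stack $\Mbar^G_{g,n}$, flat and quasi-finite over $\Mbar_{g,n}$ \cite{ACV,JKK}. Its connected components are irreducible, and smooth covers are dense in each. We use three standard operations.
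\begin{enumerate}
\item[(i)] Marked points $p,q$ with inverse monodromies can be glued, by identifying $\gamma p$ with $\gamma q$ for all $\gamma\in G$. Gluing morphisms are denoted $\xi$.
\item[(ii)] A family of $G$-curves with connected base and $2g-2+n>0$ gives a morphism to $\Mbar^G_{g,n}$, by contracting unstable components. In particular a marking with trivial monodromy can be forgotten.
\item[(iii)] A cover can be induced from a subgroup, and a marked point can be moved within its orbit.
\end{enumerate}

The tautological ring $R^*(\cH)$ is spanned by the push-forwards, under gluing morphisms, of monomials in the $\psi$ and $\kappa$ classes of the base curves; compare \cite{SvZ,Li}. We write $R_k$ for its part of dimension $k$.

The \emph{pieces} of a stable curve are the components of its normalization, each with its markings and branches of nodes. A piece of genus $h$ with $m$ such points has $3h-3+m$ moduli. It is \emph{rigid} if $(h,m)=(0,3)$. A \emph{cusp} of $\cH$ is a cover whose base has only rigid pieces.

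\subsection{Which points are tautological?}\label{which}
Graber and Vakil proved $R_0(\Mbar_{g,n})\cong\Q$ as a first step towards the Gorenstein conjectures of Faber and Pandharipande. Those conjectures have since been disproved, by Petersen and Tommasi for stable curves \cite{PT} and by Pixton for smooth curves \cite{Pi}. What remains is a distinguished line in the group $A_0(\Mbar_{g,n})$, which can have infinite rank. One would like to know which points lie on it.

The Bloch--Beilinson conjecture predicts that every point defined over $\overline\Q$ does. This is Speculation 1.3 of Pandharipande and Schmitt \cite{PS}. They proved that many curves on rational and $K3$ surfaces are tautological, and proposed attacking the general case through covers of $\PP^1$. Lian \cite{Li} asked for the rank of the tautological zero-cycles on spaces of admissible $G$-covers. His ring is larger than ours, since it also allows maps that change the group.

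We can treat curves of large genus whose pieces are bounded. For $g\ge g_0$, let $o_\cH$ be the common class of the cusps of $\cH$.

\begin{thm}\label{pieces}
Fix a finite group $G$.
\begin{enumerate}
\item[(a)] Let $\cS$ be a finite set of smooth pointed curves. If $g$ is sufficiently large in terms of $G$ and $\cS$, then every point of $\cH\subset\Mbar^G_{g,n}$ whose base has all its pieces in $\cS$ has class $o_\cH$.
\item[(b)] For each $k$ there is an integer $g_2(G,k)$ with the following property. Suppose that each piece of the base of $x\in\cH$ has at most $k$ moduli, and that some connected union of rigid pieces has arithmetic genus at least $g_2(G,k)$. Then $[x]=o_\cH$.
\end{enumerate}
\end{thm}

Take $G$ trivial. By Northcott's theorem, (a) proves the speculation of \cite{PS} in large genus for curves whose pieces have bounded topological type, height and degree over $\Q$. Here are two more consequences for $\Mbar_{g,n}$.

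Consider a connected component of a Hurwitz space of connected degree $d$ covers of $\PP^1$ by curves of genus $g$. We allow arbitrary ramification over $b$ ordered points, and mark $n$ of their preimages. The \emph{Hurwitz class} of the component is the sum, in $A_0(\Mbar_{g,n})$, of its source curves over a general point of $\mathcal M_{0,b}$.

\begin{cor}\label{hurwitz}
If $g$ is sufficiently large in terms of $d$, the Hurwitz class of every such component is tautological.
\end{cor}

The central step of \cite{GV} is the case where all branch points but one are simple, in any genus. For arbitrary ramification, Faber and Pandharipande \cite{FP} treat the sum over all components, which does not separate the monodromy groups. The proof of Corollary \ref{hurwitz} also answers Lian's question when the groups involved have bounded order and the genus is large: the rank is one on each component (Section \ref{corproof}).

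\begin{cor}\label{big}
As $g\to\infty$, the space $\Mbar_g$ contains closed irreducible subvarieties of codimension $o(g)$ all of whose points are tautological.
\end{cor}

The speculation of \cite{PS} remains open for arbitrary curves over $\overline\Q$. We also do not know whether $g_0$ can be chosen independently of $G$.

Graber and Vakil join their cusps by chains of rational curves. The one-dimensional strata of $\cH$ can have large genus, so another argument is needed. In Section \ref{handles} we show that a zero-cycle of degree zero vanishes once enough trivially covered handles are attached. A typical cusp has no such handles. In Section \ref{proof} we show that the class of a cusp is a finite type invariant of a pants decomposition, in the sense familiar from Vassiliev's knot invariants. This allows us to create the handles.

Both steps use the nilpotence theorem of Voevodsky \cite{Voe} and Voisin \cite{Voi}. The idea of inverting a handle comes from the stable topology of moduli spaces, as in Teleman's work \cite{Te}. Linear systems on surfaces are used to produce tautological points in \cite{PS}, and pencils are used to compute stable cohomology in \cite{Au}. Koll\'ar and Tian \cite{KT} prove a related stabilization theorem for deformation equivalence of stable maps.

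\begin{rem}\label{sharp}
Some hypothesis on the genus is necessary. Let $X$ be a curve over $\overline\Q$ with two algebraic points whose difference is not torsion. By Belyi's theorem \cite{Be}, $X$ is the modular curve of a finite index subgroup of $\mathrm{SL}_2(\Z)$, with both points among the cusps. By Asada's theorem \cite{As} (see also \cite{Ch}), for some $G$ this modular curve is covered by a component $\overline F$ of the space of $G$-covers of one-pointed genus one curves, with no point chosen upstairs. So a component $F\subset\Mbar^G_{1,1}$ over $\overline F$ carries a difference of cusps $z$ whose image in $A_0(\overline F)$ is nonzero.

The same example shows that Theorem \ref{main} has no analogue for one-cycles. Let $g\ge3$, and let $\cH'\subset\Mbar^G_{g-1,1}$ be a component that can be glued to $F$. Take a curve of genus $g-1$ with rigid pieces and no separating node, and let a marked point move on one of its components. Let $Z\subset\cH'$ be a stratum over this family. Then $w=\xi_*(z\times Z)$ is a tautological one-cycle, algebraically equivalent to zero.

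Pull $w$ back to the normalization of the divisor $\xi(F\times\cH')$. Each base curve in the support of $w$ has exactly one separating node, so the self-intersection formula applies. The normal bundle is a negative multiple of the sum of the two $\psi$ classes at the node, and this sum has positive degree on $Z$. Projecting to $\overline F$ therefore gives a nonzero multiple of the image of $z$. Hence $w\ne0$.
\end{rem}

\section{Attaching handles in Chow}\label{handles}

A \emph{base point} is a marking with trivial monodromy. Fix a two-pointed irreducible nodal rational curve of arithmetic genus one. Let $\sigma$ be the morphism that glues its trivial cover to the base point, the other marking becoming the new base point. The geometric input for Theorem \ref{main} is the following.

\begin{thm}\label{stable}
Let $\cH$ be a connected component of $\Mbar^G_{g,n+1}$ whose last marking is a base point. For all sufficiently large $N$, the map
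$$\sigma^N_*:A_0(\cH)\longrightarrow A_0(\Mbar^G_{g+N,n+1})$$
kills every class of degree zero.
\end{thm}

\subsection{}\label{facts}
We use the following standard facts.
\begin{enumerate}
\item[(F1)] The group $A_0$ of a projective variety is spanned by the points of any dense open set. A rational map $\phi:X\dashrightarrow Y$ of projective varieties, with $X$ smooth, induces $\phi_*:A_0(X)\to A_0(Y)$. One has $\phi_*[x]=[y]$ whenever $(x,y)$ lies in the closure of the graph. (Resolve $\phi$ and use the birational invariance of $A_0$.)
\item[(F2)] If $z$ has degree zero on a connected projective variety $X$, then $z^{\times m}=0$ in $A_0(X^m)$ for some $m$ \cite{Voe,Voi}. For a difference of two points on a smooth curve of genus $h$, one can take $m=2h+1$.
\item[(F3)] The points of $\Mbar_{h,m}$ with only rational components are all rationally equivalent, since they lie in the image of $\Mbar_{0,2h+m}$ \cite{GV}.
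\item[(F4)] For a morphism $\phi:X\to Y$ of projective varieties and $y\in Y$, the set of $x$ with $[\phi(x)]=[y]$ is a countable union of closed subsets.
\end{enumerate}

To prove Theorem \ref{stable}, it is enough to show that each pair $C,C'\in\cH$ satisfies $\sigma^N_*[C]=\sigma^N_*[C']$ for some $N$. Indeed, fix $C'$ and apply (F4) for every $N$. The irreducible complex variety $\cH$ is covered by the resulting countably many closed subsets, so it equals one of them.

We may also assume that the covers in $\cH$ are connected. Otherwise, let $H$ be the stabilizer of the connected component containing the base point. By operation (iii), $\cH$ is the image of a component of connected $H$-covers, under a morphism commuting with $\sigma$.

\subsection{}
We first show that handles can be moved. Let $C$ be a connected $G$-curve of positive genus with a base point, and let $\widetilde C$ be its normalization. For a general point $(x_1,y_1,\dots,x_m,y_m)$ of $\widetilde C^{2m}$, identify $\gamma x_i$ with $\gamma y_i$ for all $i$ and $\gamma$. This gives a rational map from $\widetilde C^{2m}$ to moduli. By (F1), \emph{every} point of $\widetilde C^{2m}$ then determines a zero-cycle class, which we write as
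$$C(t_{x_1y_1}\cdots t_{x_my_m}).$$
Extend this notation linearly to homogeneous polynomials in commuting symbols $t_{xy}=t_{yx}$. Write $f\equiv f'$ if $C(fh)=C(f'h)$ for all monomials $h$.

\begin{lem}\label{slide}
For all sufficiently large $N$, we have $t_{xx}^N\,t_{yz}\equiv t_{xx}^{N+1}$ for all $x,y,z\in\widetilde C$.
\end{lem}

\begin{proof}
Let $N$ exceed twice the genus of every component of $\widetilde C$. There are three relations:
\begin{align}
t_{xz}&\equiv t_{yz} &&\text{if $x,y$ are the two branches of a node,}\label{r1}\\
t_{xy}t_{xz}&\equiv t_{xy}t_{yz} &&\text{for all $x,y,z$,}\label{r2}\\
(t_{xz}-t_{yz})^N&\equiv0 &&\text{if $x,y$ lie on one component of $\widetilde C$.}\label{r3}
\end{align}
Relation \eqref{r3} follows from (F2). For \eqref{r1} and \eqref{r2}, multiply both sides by a monomial $h$. Each side is then a homomorphism on $A_0$ of a power of $\widetilde C$, with one factor for each unconstrained point. By (F1) we may take these points to be general.

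In \eqref{r1}, let one end of the handle approach the node along either branch. In both limits the node is replaced by a line that carries this end, and likewise along its orbit. The two limits are isomorphic, because scaling the line commutes with the stabilizer of the node.

In \eqref{r2}, let the two coinciding ends come together. On both sides the limit is $C$ together with $G\times\PP^1$, where the line $\{1\}\times\PP^1$ is attached at $x$, $y$ and $z$. This proves the relations.

Now let $x,y$ lie on one component of $\widetilde C$. Relation \eqref{r2} with $z=x$ gives $t_{xy}(t_{xx}-t_{xy})\equiv0$. Hence, by \eqref{r3},
$$0\equiv(t_{xx}-t_{xy})^N\equiv t_{xx}^{N-1}(t_{xx}-t_{xy})\equiv t_{xx}^N-t_{xy}^N .$$
So $t_{xx}^N\equiv t_{xy}^N\equiv t_{yy}^N$. By \eqref{r1} and the connectedness of $C$, the class $\Theta$ of $t_{xx}^N$ does not depend on $x$.

For $x,y$ on one component, \eqref{r2} now gives
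$$\Theta\, t_{xz}\equiv t_{xy}^Nt_{xz}\equiv t_{xy}^Nt_{yz}\equiv\Theta\, t_{yz}.$$
Using \eqref{r1} and connectedness again, $\Theta\,t_{yz}$ is independent of $y$, and by symmetry of $z$.
\end{proof}

\subsection{}
For $\mathbf c\in G^n$, let $X_g(\mathbf c)\subset\Mbar^G_{g,n+1}$ be the union of the components parametrizing connected covers with monodromies $(\mathbf c,1)$. Set
$$\cA(\mathbf c)=\varinjlim_g A_0(X_g(\mathbf c)),$$
with transition maps $\sigma_*$. When $n=0$ we write $\cA$. We must show that two points of one component have the same image in $\cA(\mathbf c)$.

Let $K$ be any $G$-curve with monodromies $\mathbf c$. Its base may be unstable, disconnected or empty. Add a disjoint copy of $G\times\PP^1$ carrying a base point. A \emph{closure} of $K$ is a connected $G$-curve of positive genus obtained from this union by gluing pairs of smooth unmarked orbits. Closures exist, and each defines an element of $\cA(\mathbf c)$.

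\begin{lem}\label{closure}
This element $\st K$ does not depend on the closure. Moreover:
\begin{enumerate}
\item[(a)] The image in $\cA(\mathbf c)$ of a point of $X_g(\mathbf c)$ is $\st K$, where $K$ is the cover with its base point erased.
\item[(b)] The class $\st K$ is unchanged if we normalize an orbit of free nodes, add a disjoint copy of $G\times\PP^1$, or insert a rational component with two special points at a node or marking of the base.
\item[(c)] The space $\cA$ is a commutative $\Q$-algebra with unit $\st\emptyset$, and $\cA(\mathbf c)$ is a module over it, with $\st K\st{K'}=\st{K\sqcup K'}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C_1,C_2$ be closures, with gluings given by monomials $f_1,f_2$. By comparing each with a third closure, we may assume that they use disjoint sets of orbits. Let $x$ be a general point of the added line. Then
$$C_1(t_{xx}^Nf_2)=C_2(t_{xx}^Nf_1),$$
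since both sides are represented by the same curve. For large $N$, Lemma \ref{slide} turns the left side into $C_1(t_{xx}^{N+\deg f_2})$.

This last class is obtained from $C_1$ by replacing the added line with a trivially covered curve of genus $N+\deg f_2$ having only rational components. By (F3) it equals $\sigma_*^{N+\deg f_2}[C_1]$. The right side is treated in the same way, so $C_1$ and $C_2$ have the same image in $\cA(\mathbf c)$.

For (a), attach the added line at the base point and contract it. (In genus zero, first apply $\sigma$ and use (b).) For (b), a closure of $K$ is also a closure of its partial normalization. An extra copy of $G\times\PP^1$ can be attached along a single orbit, and an inserted component can be avoided by all the gluings. Either is then contracted.

For (c), join two base points by the trivial cover of a three-pointed line, whose third point is the new base point. This gives bilinear maps
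$$A_0(X_g(\emptyset))\times A_0(X_{g'}(\mathbf c))\longrightarrow\cA(\mathbf c).$$
By (a) and (b), they send a pair of points $K,K'$ to $\st{K\sqcup K'}$, and this is unchanged when $\sigma$ is applied to either point. So the maps pass to the limit. The ring and module axioms hold on the spanning classes $\st K$.
\end{proof}

\subsection{}
Next we treat covers without markings. The classes $\st C$ turn out to be roots of unity.

\begin{lem}\label{power}
Let $C\to B$ be an \'etale $G$-cover of a smooth connected curve. Let $f:B'\to B$ be a map of degree $d\ge1$ from a smooth connected curve. Then $\st{f^*C}=\st C^d$ in $\cA$.
\end{lem}

\begin{proof}
Choose a nonconstant $u:B'\to\PP^1$ such that $(f,u)$ maps $B'$ birationally onto a nodal curve $D_0\subset B\times\PP^1$. The ratio of two general sections of a line bundle of large degree will do. Indeed, the map is then an immersion at the finitely many ramification points of $f$, while a triple point or a tangency imposes two conditions and the fibers of $f$ vary with one parameter.

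A general horizontal curve $B\times\{t\}$ cuts $D_0$ in a nonempty reduced divisor $M$ of $B$. Since $\operatorname{Pic}(B\times\PP^1)=\operatorname{Pic}B\times\Z$, the curve $D_0$ is linearly equivalent to
$$D_\infty=(B\times\{t_1,\dots,t_d\})\cup(M\times\PP^1).$$
For general $t_i$, this is a connected nodal curve, and some point $b\in D_0\cap D_\infty$ is smooth on both curves.

Consider the pencil spanned by $D_0$ and $D_\infty$. Over an open subset of $\PP^1$ containing $0$ and $\infty$, its members $D_s$ are connected, nodal and smooth at $b$. Pulling back $C$ gives \'etale covers $C_s\to D_s$, with a common point over $b$. At this point, glue each $C_s$ to an unmarked point of a fixed closure of the empty curve. We obtain a family of connected $G$-curves with base point over a rational curve. Hence $\st{C_0}=\st{C_\infty}$.

All nodes of $C_0$ and $C_\infty$ are free, and the cover is trivial over the vertical lines. By Lemma \ref{closure}, $\st{C_0}=\st{f^*C}$ and $\st{C_\infty}=\st C^d$.
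\end{proof}

\begin{prop}\label{closed}
On each connected component of $X_g(\emptyset)$, the class $\st C$ is constant and is a unit of $\cA$.
\end{prop}

\begin{proof}
The trivial cover of a smooth curve is pulled back from $\PP^1$, so it has class $1$ by Lemma \ref{power}. A connected smooth \'etale cover $C\to B$ becomes trivial when pulled back along itself. So $\st C^{|G|}=1$.

Let $C,C'$ be smooth covers in one component $\cH$. The $m$th power of $\st C-\st{C'}$ is the push-forward of $([C]-[C'])^{\times m}$ under a morphism from $\cH^m$. By (F2) it vanishes for large $m$. Thus $v=\st C\st{C'}^{-1}$ satisfies $v^{|G|}=1$, and $v-1$ is nilpotent. The element $1+v+\dots+v^{|G|-1}$ is $|G|$ plus a nilpotent, hence a unit. It annihilates $v-1$, so $v=1$.

Finally, by (F1), every point of $\cH$ is rationally equivalent to a degree one combination of smooth covers.
\end{proof}

\subsection{}
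To pass to marked covers, we exchange a marking with a branch of a node.

\begin{lem}\label{swap}
Let $p,p',q$ be among the marked points of a $G$-curve $K$, with monodromies $c,c,c^{-1}$. Form $K_1$ by gluing $p'$ to $q$ and keeping $p$ as a marking. Form $K_2$ by gluing $p$ to $q$ and using $p'$ in place of $p$. Then $\st{K_1}=\st{K_2}$.
\end{lem}

\begin{proof}
Consider covers of $\PP^1$ with the cyclic group generated by $c$, and with marked points $w_1,w_2,w_3,w_4$ of monodromies $c^{-1},c^{-1},c,c$. Each four-pointed line has exactly one such pointed cover, so their compactified moduli space is a rational curve. Induce these covers to $G$. Glue $w_1,w_2,w_3$ to $p,p',q$, and keep $w_4$ as the marking. Close up the resulting family by gluings at fixed points of $K$. Its members all have the same class.

When the line degenerates with $w_1,w_4$ on one side and $w_2,w_3$ on the other, the new nodes are free. Normalizing them leaves $K_1$, with a rational component inserted at one node and at one marking of the base. By Lemma \ref{closure}(b) this member has class $\st{K_1}$. The degeneration separating $w_2,w_4$ from $w_1,w_3$ has class $\st{K_2}$.
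\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Let $C,C'$ lie in one component of $X_g(\mathbf c)$. By Proposition \ref{closed} we may assume $n>0$. Choose an admissible cover $D$ with monodromies $c_1^{-1},\dots,c_n^{-1}$, for instance the complex conjugate of $\sigma C$ with its base point forgotten. Let $E$ and $E'$ be obtained by gluing $D$ to $C$ and to $C'$ at all $n$ markings. Applying Lemma \ref{swap} once for each marking gives
$$\st{E'}\st C=\st E\st{C'}\quad\text{in }\cA(\mathbf c).$$
The covers $E,E'$ lie in one component, and have no markings except the base point. By Proposition \ref{closed}, $\st E=\st{E'}$ is a unit. Hence $\st C=\st{C'}$, which suffices by Section \ref{facts}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We reduce the theorem to Theorem \ref{stable} in several steps.

\subsection{}\label{tocusps}
A generator of $R_0(\cH)$ is glued from classes of top degree, each the flat pull-back of a tautological zero-cycle on some $\Mbar_{h,m}$. By \cite{GV}, such a zero-cycle is a multiple of a point with rigid pieces. Its pull-back is supported on cusps. So $R_0(\cH)$ is spanned by the cusps, and we have to show that they all have the same class.

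\subsection{}
We recall the topological description of cusps. A \emph{$G$-surface} is a compact connected oriented surface $\Sigma$ of negative Euler characteristic, with a principal $G$-bundle and a chosen circle above each boundary circle. Shrinking the boundary circles to points and choosing a complex structure gives an admissible cover. Its component $\cH(\Sigma)$ does not depend on the complex structure, and every component arises in this way.

Pinching the curves of a pants decomposition $P$ of $\Sigma$ gives a cusp of $\cH(\Sigma)$, whose class we write as $[P]$. Every cusp of $\cH(\Sigma)$ is obtained in this way. If we cut $\Sigma$ into subsurfaces $\Sigma_v$ and choose a circle above each cut, we get a gluing morphism
$$\xi:\prod_v\cH(\Sigma_v)\longrightarrow\cH(\Sigma).$$
On cusps, it assembles pants decompositions of the $\Sigma_v$ into one of $\Sigma$.

An \emph{elementary move} replaces one curve of $P$ by another curve in the four-holed sphere or one-holed torus left by its removal. Any two pants decompositions of a surface, with or without boundary, are related by elementary moves and isotopy \cite{HT,HLS}.

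A \emph{$k$-cube} is a decomposition of $\Sigma$ into pairs of pants and subsurfaces $S_1,\dots,S_k$. Each $S_i$ is a four-holed sphere or a one-holed torus, and comes with two pants decompositions $P_i,P_i'$. Put $z_i=[P_i]-[P_i']\in A_0(\cH(S_i))$. The \emph{class} of the cube is
$$\xi_*(z_1\times\dots\times z_k)\in A_0(\cH(\Sigma)),$$
where the zero-dimensional factors coming from the pants are omitted. It is an alternating sum of $2^k$ cusps. It suffices to show that every $1$-cube has class zero.

\subsection{}\label{finitetype}
The spaces $\Mbar^G_{0,4}$ and $\Mbar^G_{1,1}$ have finitely many cusps, so there are only finitely many possibilities for $z_i$. By (F2), each has a vanishing exterior power. If $k$ is large, one of them occurs often enough among $z_1,\dots,z_k$ to make the product vanish.

So there is an integer $k_0\ge1$, depending only on $G$, such that all $k$-cubes with $k>k_0$ have class zero. We will descend from $k_0$ to $1$.

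\subsection{}
For this we need to find trivially covered handles. Dunfield and Thurston \cite[\S6]{DT} prove a sharper form of the next lemma for closed surfaces.

\begin{lem}\label{trivial}
A $G$-surface of genus at least $N|G|^2$ contains a subsurface of genus $N$, with one boundary circle, over which the bundle is trivial.
\end{lem}

\begin{proof}
Disjoint trivially covered tori can be joined by a tree of arcs, so we may take $N=1$. Put $m=|G|$.

Present a surface of genus $m$ with one boundary circle as a disc with $m$ interlaced pairs of bands. This gives generators $a_i,b_i$ of its fundamental group. The disc and the $a$-bands form a planar surface. So, for suitable orientations, each product $a_ia_{i+1}\cdots a_j$ is represented by a nonseparating simple closed curve. The same holds for the $b_i$.

Two of the $m+1$ elements $1,a_1,a_1a_2,\dots,a_1\cdots a_m$ have the same image in $G$. Hence some $a_i\cdots a_j$ has trivial monodromy. It follows that our surface of genus at least $m^2$ contains $m$ disjoint one-holed tori, each with a nonseparating curve of trivial monodromy.

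Join these tori into a surface of genus $m$ in which all the $a_i$ have trivial monodromy. As before, some curve $b=b_i\cdots b_j$ has trivial monodromy. It meets $a_j$ once, and a regular neighborhood of $a_j\cup b$ is the required torus.
\end{proof}

\begin{lem}\label{absorb}
For each $k$ there is an integer $g_1(G,k)$ with the following property. Let $S$ and $\Sigma_0$ be $G$-surfaces glued along one boundary circle, with $\dim\cH(S)\le k$ and $\Sigma_0$ of genus at least $g_1(G,k)$. Then $\Sigma_0$ has a pants decomposition $P$ such that
$$\xi_*(z\times[P])=0\quad\text{in }A_0(\cH(S\cup\Sigma_0))$$
for every $z\in A_0(\cH(S))$ of degree zero.
\end{lem}

\begin{proof}
Only finitely many components of moduli spaces of $G$-covers have dimension at most $k+1$. Choose $N\ge1$ so that Theorem \ref{stable} holds for all those with a base point, and put $g_1=N|G|^2+1$.

Let $T\subset\Sigma_0$ be a subsurface given by Lemma \ref{trivial}. Join $\partial T$ to the gluing circle by an arc outside $T$. A neighborhood of this arc and the two circles is a pair of pants $Y$. The complement of $Y\cup T$ in $\Sigma_0$ has positive genus, so $Y$ belongs to a pants decomposition $P$ of $\Sigma_0$.

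Gluing $Y$ to $z$ gives a class of degree zero on $\cH(S\cup Y)$. This component has dimension at most $k+1$, and $\partial T$ gives it a base point. Gluing on the cusp of $T$ attaches a trivially covered curve of genus $N$ with rational components. By (F3), on zero-cycles this is $\sigma^N_*$ followed by forgetting the base point. So the class becomes zero, and it stays zero when the remaining pants are glued on.
\end{proof}

\subsection{}
Put $g_0=4k_0\,(g_1(G,1)+1)$, and let $\Sigma$ have genus $g\ge g_0$. Suppose that $1\le k\le k_0$ and that all $(k+1)$-cubes have class zero. We show that the same holds for $k$-cubes.

Given a $k$-cube, let $\Sigma'$ be the complement of $S_1,\dots,S_k$. An elementary move in the pants decomposition of $\Sigma'$ changes the class of the cube by the class of a $(k+1)$-cube. So we may choose the pants decomposition of $\Sigma'$ freely.

For each $S_i$, the genus and the number of boundary circles add up to at most four. Hence $\Sigma'$ has at most $4k$ components, and their genera add up to at least $g-4k$. One component $\Sigma_0$ therefore has genus at least $g_1(G,1)$. As $\Sigma$ is connected, $\Sigma_0$ shares a boundary circle with some $S_i$.

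Give $\Sigma_0$ the pants decomposition of Lemma \ref{absorb}. The class of the cube can be formed by first gluing $z_i$ to this cusp along the shared circle, and then performing all the other gluings. The first step already gives zero.

By Section \ref{finitetype} and descending induction, all $1$-cubes have class zero. \qed

\section{Proof of Theorem \ref{pieces} and its corollaries}

\subsection{}\label{any}
Put $g_2(G,k)=\max(g_0(G),g_1(G,k))$. If $\Sigma_0$ has genus at least $g_2(G,k)$, then by Theorem \ref{main} the conclusion of Lemma \ref{absorb} holds for \emph{every} cusp of $\cH(\Sigma_0)$.

Let $x$ be as in (b), and enlarge the given subcurve to a maximal connected union $B_0$ of rigid pieces. If $B_0$ is not the whole base, it meets a piece that is not rigid. The cover of that piece is a point of some $\cH(S)$ of dimension at most $k$. By the preceding paragraph, replacing it with a cusp of $\cH(S)$ does not change $[x]$. This preserves the hypotheses and lowers the number of pieces that are not rigid. After finitely many steps we reach a cusp, which proves (b).

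\subsection{}
For (a), note that the members of $\cS$ have only finitely many pointed $G$-covers. Write the class of each as $o+z$, where $o$ is a cusp in its component and $z$ has degree zero. The given point then has class
$$\xi_*\Big(\prod_v(o_v+z_v)\Big),$$
where $v$ runs over its pieces. Expand the product. As in Section \ref{finitetype}, there is an integer $k_1$, depending only on $G$ and $\cS$, such that all terms with more than $k_1$ factors $z_v$ vanish.

Let $r\ge1$ bound the genus plus the number of special points of the members of $\cS$. Each member has at most $3r$ moduli. Consider a term with between $1$ and $k_1$ factors $z_v$. Its factors $o_v$ glue to at most $rk_1$ cusps with connected bases, of total genus at least $g-rk_1$. For large $g$, one of these has genus at least $g_2(G,3r)$. It is adjacent to some $z_v$, so the term vanishes by Section \ref{any}.

Only the term $\xi_*(\prod o_v)$ is left, and it is a cusp. \qed

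\subsection{}\label{corproof}
For Corollary \ref{hurwitz}, we degenerate the target as in \cite{GV}. The normalized compactification of the Hurwitz component by admissible covers is proper, flat and quasi-finite over $\Mbar_{0,b}$ \cite{ACV}. All points of $\Mbar_{0,b}$ are rationally equivalent. So the Hurwitz class is a combination of covers of a tree of three-pointed lines.

Each piece of such a source curve is a cover of degree at most $d$ of a three-pointed line, with its special points over the three points. This remains true of the surviving pieces when we forget markings and stabilize. There are finitely many such pointed curves, so Theorem \ref{pieces}(a) for the trivial group applies. \qed

The same argument applies to Lian's ring. By the main theorem of \cite{Li}, it is spanned by push-forwards of polynomials in $\psi$ and $\kappa$ classes under diagonal maps, maps passing to a subquotient of the group, forgetful maps and gluing maps. By Section \ref{tocusps}, a zero-cycle of this form is a combination of images of cusps. If all groups involved have order at most $d$, the bases of these images have their pieces in the finite set just described. Theorem \ref{pieces}(a) then shows that, in large genus, such zero-cycles span a line on each component.

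\subsection{}
For Corollary \ref{big}, fix $h\ge1$ and put $a=g_2(\{1\},3h)$. For large $g$, write $g=mh+e$ with $a\le e<a+h$. Consider the closed stratum of chains of $m$ curves of genus $h$, with a fixed genus $e$ curve with rigid pieces attached at one end. Every point of this stratum is tautological by Theorem \ref{pieces}(b). Its codimension is at most $g/h+3(a+h)$. Since $h$ is arbitrary, the corollary follows. \qed

\end{document}
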